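\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rmd}{{\rm d}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\hY}{\hat Y}

\title{\bf Isometric embedding of multi-centre BPS branes in flat spaces of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single $D3$-, $M2$- or $M5$-brane is known to embed in a flat space with two extra dimensions and two times. We extend this to any number of parallel branes in arbitrary positions, and determine exactly how many extra dimensions are needed locally: two for one centre, three for collinear centres, and four otherwise. For $D3$ and $M5$, one explicit embedding with four extra dimensions and three times passes smoothly through all the horizons. For non-coplanar $D3$ or $M2$ centres the third time is unavoidable in that dimension. We also prove that the two-time embedding of a single brane is unique, so that its periodicity in time is forced, and we remove the periodicity with one more space dimension.
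\end{abstract}

\section{Introduction}

Spheres and anti-de~Sitter spaces are quadrics in flat space, and much of their global geometry can be read off from this fact. The near-horizon region of a non-dilatonic brane in $D$ dimensions is a product of two such quadrics. It therefore lies in $\IE^{D,2}$, the flat space with $D$ space and two time directions \cite{Claus}.

Andrianopoli, Derix, Gibbons, Herdeiro, Santambrogio and Van Proeyen \cite{ADG} showed that the whole $D3$-, $M2$- or $M5$-brane metric still fits into $\IE^{D,2}$. Their construction has two limitations. It uses spherical symmetry, so it describes a single stack of branes. It is also periodic in time, so the embedded surface contains closed timelike curves \cite{Wrap}.

BPS branes can be superposed at arbitrary positions, and one would like to know what becomes of the flat description when they are. The general local theorem \cite{Friedman} uses $D(D-1)/2$ extra dimensions, that is 45 or 55. Later explicit embeddings concern a single black hole, such as those of Reissner--Nordstr\"om \cite{PS} and Kerr \cite{MS}. Immersions of warped products in low codimension have been analysed for Riemannian ambient spaces \cite{warped}. We know of no result on the minimal embedding of multi-centre branes.

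We consider $N$ centres whose affine span has dimension $d$. The \emph{embedding class} is the smallest $c$ such that some non-empty open set has a smooth isometric immersion in a flat space of dimension $D+c$, of any signature. No symmetry is required of the immersion. We will prove the following.

\begin{theorem}\label{t1}
The exterior of every multi-centre $D3$-, $M2$- or $M5$-brane has an analytic isometric embedding in $\IE^{D+1,3}$. For $D3$ and $M5$, the analytic extension $\widehat M$ through all the horizons has a smooth proper isometric embedding in the same space. In both cases the worldvolume Poincar\'e group acts by linear isometries.
\end{theorem}

\begin{theorem}\label{t2}
The embedding class of these spacetimes is $2+\min(d,2)$. For $D3$ and $M2$ with $d\geq3$, the ambient space of any local embedding with four extra dimensions has exactly three times.
\end{theorem}

\begin{theorem}\label{t3}
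Let $\widetilde M$ be the infinite cyclic cover of $\widehat M$ in which time is unwrapped. For one $D3$, $M2$ or $M5$ centre, every isometric immersion of $\widetilde M$ with two extra dimensions is that of \cite{ADG} up to an ambient isometry, and so is not injective. However, $\widetilde M$ has a smooth proper isometric embedding in $\IE^{D+1,2}$. For several $D3$ or $M5$ centres it has one in $\IE^{D+2,3}$.
\end{theorem}

Several ingredients are classical. For the exterior alone, four extra dimensions can also be reached by applying the light-cone construction of Brinkmann \cite{Brinkmann} to each factor of the metric, but that map diverges at the horizons. The analytic continuation of multi-centre $D3$ and $M5$ metrics is due to Gibbons, Horowitz and Townsend \cite{GHT}. Our lower bounds use the theory of flat bilinear forms \cite{Moore,DF}, and the uniqueness proof follows the pattern of Allendoerfer's rigidity theorem \cite{All}. Pure $AdS$ was unwrapped with one more dimension, by a different method, in \cite{Willison}.

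Section~\ref{s:geom} constructs the embedding, first in general and then across the horizons. Section~\ref{s:class} determines the embedding class, and section~\ref{s:time} deals with the periodicity in time.

\section{Embedding: The geometry}\label{s:geom}

\subsection{The general case}

Let $x^\mu$ be the $m=p+1$ worldvolume coordinates and $y\in\IR^n$ the transverse ones, so that $D=m+n$. The metric is
\begin{equation}\label{metric}
g=A^2\,\rmd x^\mu\rmd x_\mu+B^2\,\rmd y\cdot\rmd y,\qquad A=H^{-1/m},\qquad B=A^{-w},
\end{equation}
with $w=m/\kappa$ and $\kappa=n-2$. For the moment $H(y)$ is any smooth positive function. On $\IE^{D+1,3}$ we use coordinates $X^\mu$, $X^\pm$, $W^\pm$ and $Y\in\IR^n$, with
\begin{equation}
\rmd s^2=\rmd X^\mu\rmd X_\mu-\rmd X^+\rmd X^-+\rmd Y\cdot\rmd Y-\rmd W^+\rmd W^- .
\end{equation}

Suppose that functions $Y,U,Q$ of $y$ satisfy
\begin{equation}\label{split}
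B^2\,\rmd y\cdot\rmd y=\rmd Y\cdot\rmd Y+\rmd A\,\rmd U+Q\,\rmd A^2 .
\end{equation}
Together with $Y$, we then take as embedding functions
\begin{equation}\label{emb}
\begin{gathered}
X^-=A,\qquad X^\mu=Ax^\mu,\qquad X^+=Ax^\mu x_\mu-U-AQ,\\
W^-=\tfrac12A^2,\qquad W^+=Q .
\end{gathered}
\end{equation}
The $X$ coordinates, which are horospherical as in \cite{ADG}, induce $A^2\rmd x^\mu\rmd x_\mu+\rmd A\,\rmd(U+AQ)$. The $W$ coordinates induce $-A\,\rmd A\,\rmd Q$. By (\ref{split}) the map is isometric. Lorentz transformations act on $X^\mu$, and translations by $a^\mu$ act linearly as
\[
X^\mu\to X^\mu+a^\mu X^-,\qquad X^+\to X^++2a_\mu X^\mu+a^\mu a_\mu X^- .
\]

To solve (\ref{split}), choose a point $y_0$, a vector function $v(A)$ and a scalar function $j(A)$. Put
\begin{equation}\label{Y}
Y=B(y-y_0)+v(A),\qquad E=-v'-wv/A ,
\end{equation}
where a prime means $\rmd/\rmd A$. Then $B\,\rmd y=\rmd Y+(wY/A+E)\,\rmd A$. Squaring this gives (\ref{split}) with
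\begin{equation}\label{UQ}
\begin{aligned}
U&=\frac{w|Y|^2}{A}+2E\cdot Y+j,\\
Q&=\Big|\frac{wY}{A}+E\Big|^2+\frac{w|Y|^2}{A^2}-2E'\cdot Y-j' .
\end{aligned}
\end{equation}
The simplest choice, $y_0=v=0$ and $j=0$, is
\begin{equation}\label{simple}
Y=By,\qquad U=w|Y|^2/A,\qquad Q=w(w+1)|Y|^2/A^2 .
\end{equation}
It has the continuous left inverse $x^\mu=X^\mu/X^-$, $y=(X^-)^wY$. It is therefore an embedding, analytic if $H$ is, and this proves the first part of theorem~\ref{t1}.

\subsection{Multi-centre $D$- and $M$-branes}

We now specialize to the branes of table~\ref{tab}, with
\begin{equation}\label{H}
H=1+\sum_{i=1}^N\frac{\rho_i^\kappa}{|y-y_i|^\kappa},\qquad\rho_i>0,
\end{equation}
and distinct centres $y_i$. The horizons are at $A=0$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|cccc|}\hline
 &$D$&$m$&$n$&$w$\\ \hline
$D3$&10&4&6&1\\
$M2$&11&3&8&$1/2$\\
$M5$&11&6&5&2\\ \hline
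\end{tabular}
\caption{\it Parameters of the three branes.}\label{tab}
\end{table}

Multi-centre $M2$ horizons have in general only finite differentiability \cite{M2}, so in crossing the horizons we restrict to $D3$ and $M5$. There $m$ is even and $w$ is an integer. We take two copies $M_\pm$ of the exterior, with $A=\pm H^{-1/m}$ and $B=A^{-w}$. The formulas above hold on both.

Fix disjoint balls around the centres. For small $\epsilon$, the region $|A|<3\epsilon$ lies in their union, and we call its part in the $i$th ball the $i$th throat. There we write
\[
H=\rho_i^\kappa|y-y_i|^{-\kappa}+H_i(y),\qquad \hY=B(y-y_i),
\]
with $H_i$ analytic at $y_i$. The relation $A^mH=1$ becomes
\[
|\hY|^\kappa\big[1-A^mH_i(y_i+A^w\hY)\big]=\rho_i^\kappa .
\]
For small $\epsilon$ we thus have $\rho_i\leq|\hY|\leq2\rho_i$ in the throat, and the relation is equivalent to
\begin{equation}\label{psi}
|\hY|^2=\rho_i^2+A^m\psi_i(A,\hY).
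\end{equation}
Since $w$ is an integer, $\psi_i$ is analytic for $|A|<3\epsilon$, $|\hY|<3\rho_i$, including $A=0$.

\subsection{Passing through the horizons}\label{s:hor}

The map (\ref{simple}) diverges as $A\to0$. We correct this by choosing $v$ and $j$ differently in each throat. Take three smooth functions of $A$:
\begin{itemize}
\item an even function $b$, equal to $(2\epsilon)^{-w}$ for $|A|\leq\epsilon$, equal to $|A|^{-w}$ for $|A|\geq2\epsilon$, and at least $(2\epsilon)^{-w}$ in between;
\item a rotation $O\in SO(n)$, equal to $1$ for $A\geq-\epsilon$ and to $(-1)^w$ for $A\leq-2\epsilon$, which is possible for $D3$ because $n=6$ is even;
\item a cut-off $\chi$, equal to $1$ for $|A|\leq\epsilon$ and to $0$ for $|A|\geq2\epsilon$.
\end{itemize}
In the $i$th throat we use (\ref{Y}) and (\ref{UQ}) with $y_0=y_i$ and
\begin{equation}
v_i=b\,O\,y_i,\qquad j_i=\chi\,\frac{w\,[\,|v_i(0)|^2-(w+1)\rho_i^2\,]}{A}.
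\end{equation}
For $|A|\geq2\epsilon$ we have $v_i=By_i$, $E=0$ and $j_i=0$. These maps therefore join smoothly to (\ref{simple}), which we use everywhere else.

The resulting map is injective on $M_+\cup M_-$. First, $X^-$ gives $A$. If $|A|>2\epsilon$, then $Y=By$ gives $y$. If $|A|\leq2\epsilon$, then $|Y-v_i|\leq2\rho_i$ in the $i$th throat, while for $i\neq i'$ and small $\epsilon$
\[
|v_i-v_{i'}|\geq(2\epsilon)^{-w}|y_i-y_{i'}|>3(\rho_i+\rho_{i'}).
\]
So $Y$ determines the throat, and then $y$. Finally $X^\mu$ gives $x^\mu$.

For $|A|<\epsilon$ the vector $v_i$ is constant, and (\ref{UQ}) and (\ref{psi}) give
\begin{equation}\label{UQnear}
U=-\frac{w^2\rho_i^2}{A}+wA^{m-1}\psi_i,\qquad Q=w(w+1)A^{m-2}\psi_i .
\end{equation}
Write $A=X^-$ and $\hY=Y-v_i(0)$. Let $T_i$ be the subset of $\{|A|<\epsilon,\ |\hY|<3\rho_i\}$ defined by the four analytic constraints
\begin{equation}\label{constraints}
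\begin{aligned}
X^+X^--X^\mu X_\mu&=w^2\rho_i^2-w(w+2)A^m\psi_i, & W^-&=\tfrac12A^2,\\
|\hY|^2&=\rho_i^2+A^m\psi_i, & W^+&=w(w+1)A^{m-2}\psi_i .
\end{aligned}
\end{equation}
The image of the region $|A|<\epsilon$ of the $i$th throat is exactly the part of $T_i$ with $A\neq0$.

Since $m\geq4$, the constraints (\ref{constraints}) agree up to $O(A^2)$ with those of $AdS_{m+1}\times S^{n-1}$, with radii $w\rho_i$ and $\rho_i$, in the subspace $W^\pm=0$. At $A=0$ their differentials are therefore independent and the induced metric is Lorentzian. So $T_i$ is an analytic Lorentzian submanifold. Gluing the $T_i$ to $M_\pm$ defines the analytic spacetime $\widehat M$, together with a smooth injective isometric immersion of it. Each horizon $X^-=0$ has two sheets, $X^0\geq w\rho_i$ and $X^0\leq-w\rho_i$.

To see that the map is proper, take a sequence of points whose images converge. As $Y$ is bounded, so is $y$. If $X^-$ has a non-zero limit, a subsequence converges in $M_\pm$. If $X^-\to0$, a subsequence lies in one $T_i$, and its limit satisfies (\ref{constraints}). This completes the proof of theorem~\ref{t1}.

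\paragraph{A single centre.}
For $N=1$ and $y_1=0$, the functions (\ref{UQnear}) depend on $A$ alone. The term $Q\,\rmd A^2$ in (\ref{split}) can then be absorbed into $U$, and $W^\pm$ can be dropped. This recovers the surface of \cite{ADG},
\begin{equation}\label{single}
\begin{aligned}
|Y|^2&=\rho_1^2(1-A^m)^{-2/\kappa},\\
X^+X^--X^\mu X_\mu&=-AU-A\int_0^AQ\,\rmd A=w^2\rho_1^2+O(A^m).
\end{aligned}
\end{equation}
It is analytic also for $M2$, where $A$ ranges over $(-\infty,1)$. The $M2$ interior, $A<0$, has the form (\ref{metric}) with $H=\rho_1^\kappa|y|^{-\kappa}-1$. For a single $M2$-brane we let $\widehat M$ be this surface, and $M_\pm$ its parts with $\pm A>0$.

\section{The number of extra dimensions}\label{s:class}

The lower bounds come from the Gauss equation at a single point. We first solve that equation for a general function $H$, and then apply the result to (\ref{H}).

\subsection{The curvature}

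For symmetric tensors $a,b$ define
\[
(a\wedge b)_{IJKL}=a_{IL}b_{JK}+a_{JK}b_{IL}-a_{IK}b_{JL}-a_{JL}b_{IK}.
\]
The second fundamental form $\alpha$ of an isometric immersion in flat space takes values in the normal space ${\cal N}$, of dimension $c$. It obeys the Gauss equation
\begin{equation}\label{gauss}
R=\tfrac12\langle\alpha\wedge\alpha\rangle .
\end{equation}

Let $g_x$ and $g_y$ be the two terms of (\ref{metric}), let $\theta=\rmd\log A$, and let $\nabla$ be the connection of $g_y$. The standard formulas for a conformally flat metric and for a warped product give
\[
R=g_y\wedge\big(w\nabla\theta-w^2\theta^2+\tfrac12w^2|\theta|^2g_y\big)
-g_x\wedge\big(\nabla\theta+\theta^2+\tfrac12|\theta|^2g_x\big),
\]
where $\theta^2=\theta\otimes\theta$. This can be rearranged as
\begin{equation}\label{R}
R=h\wedge k-w(w+1)\,g_y\wedge\theta^2,
\end{equation}
with
\[
h=g_x-wg_y,\qquad k=-\nabla\theta-\theta^2-\tfrac12|\theta|^2(g_x+wg_y).
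\]

Consider a point with $\rmd H\neq0$, and let $V=\ker\theta=V_x\oplus V_y$. Here $V_x$ is spanned by the $m$ worldvolume directions, and $V_y$ is the $(n-1)$-dimensional tangent space to the level set of $H$ in $\IR^n$. Let $S$ be the flat Hessian $\partial\partial H$ restricted to $V_y$, and extended by zero on $V_x$. On $V_y$ one has $\nabla\theta=-S/(mH)-w|\theta|^2g_y$, so that
\begin{equation}\label{kV}
k|_V=\frac{S}{mH}-\tfrac12|\theta|^2h .
\end{equation}
We assume that $S$ is non-degenerate on $V_y$, and define
\begin{equation}
r=\min_{\lambda\in\IR}\,{\rm rank}\,(S-\lambda g_y)|_{V_y},\qquad\nu=\min(m+r,\,n-1).
\end{equation}
The integer $r$ measures how far the level set is from being umbilic. The form $h$ is non-degenerate on $V$. By (\ref{kV}), \emph{every non-trivial linear combination of $h$ and $k$ has rank at least $\nu$ on $V$}. Indeed, it is either a multiple of $S$, or it has rank $m$ on $V_x$ and at least $r$ on $V_y$.

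\subsection{Solving the Gauss equation}

Let ${\cal W}$ be a space with a non-degenerate inner product. A symmetric bilinear form $\beta:V\times V\to{\cal W}$ is called \emph{flat} if $\langle\beta\wedge\beta\rangle=0$. Its kernel is $\{u:\beta(u,\cdot)=0\}$. We use two known facts, from \cite{Moore} and \cite{DF}; see lemmas 11 and 12 of \cite{DJ}.
\begin{itemize}
\item[(F1)] If $\beta$ is flat and ${\cal W}$ is definite, the kernel has codimension at most $\dim{\cal W}$.
\item[(F2)] Let $\beta$ be flat and let ${\cal W}$ have signature $(s,t)$, with $s\leq5$ and $s+t<\dim V$. Suppose that the kernel has codimension greater than $s+t$. Then there is an orthogonal splitting ${\cal W}={\cal W}_1\oplus{\cal W}_2$, with ${\cal W}_1$ of signature $(\ell,\ell)$ and $\ell\geq1$, such that the values of the component $\beta_1$ span a totally null subspace, and the kernel of the component $\beta_2$ has codimension at most $s+t-2\ell$.
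\end{itemize}

\begin{lemma}\label{l1}
Let $\alpha$ solve (\ref{gauss}) at such a point, with $c\leq4$ and $c<\nu$.
\begin{itemize}
\item[(a)] There are null normals $\xi_1,\xi_2$ with $\langle\xi_1,\xi_2\rangle=1$ such that
\[
\alpha=h'\xi_1+k'\xi_2+\alpha',\qquad h'|_V=h|_V,\qquad k'|_V=k|_V,
\]
where $\alpha'$ takes values in the orthogonal complement ${\cal N}'$ of $\xi_1,\xi_2$. In particular $c\geq2$.
\item[(b)] If ${\cal N}'$ is definite or zero, then $r\leq c-2$.
\item[(c)] If $c=2$, the tensors $h',k'$ are determined by the metric.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Give ${\cal W}={\cal N}\oplus\IR^2$ the inner product
\[
\langle(\xi,a_1,a_2),(\eta,b_1,b_2)\rangle=\langle\xi,\eta\rangle-a_1b_2-a_2b_1 .
\]
By (\ref{gauss}) and (\ref{R}), the form $\beta=(\alpha,h,k)|_V$ is flat. Its kernel is zero because $h$ is non-degenerate. Also $\dim{\cal W}\leq6<\dim V$ and ${\cal W}$ is indefinite, so (F2) applies.

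Let ${\cal U}$ be the totally null span of the values of $\beta_1$. All values of $\beta$ are orthogonal to ${\cal U}$. The kernel $V_0$ of $\beta_2$ has codimension at most $c$, and $\beta(V_0,V)\subset{\cal U}$. If ${\cal U}$ did not project onto $\IR^2$, a non-trivial combination of $h$ and $k$ would vanish on $V_0\times V$. Its rank would be at most $c<\nu$, which is impossible.

Hence ${\cal U}$ contains vectors $(\xi_1,1,0)$ and $(\xi_2,0,1)$. Since ${\cal U}$ is totally null, $\xi_1,\xi_2$ are null and $\langle\xi_1,\xi_2\rangle=1$. Orthogonality to $\beta$ gives $\langle\alpha,\xi_2\rangle=h$ and $\langle\alpha,\xi_1\rangle=k$ on $V$.

(b) The Gauss equation now reads
\begin{equation}\label{gauss2}
h'\wedge k'-h\wedge k+\tfrac12\langle\alpha'\wedge\alpha'\rangle=-w(w+1)\,g_y\wedge\theta^2 .
\end{equation}
In particular $\alpha'|_V$ is flat. Let ${\cal N}_1\subset{\cal N}'$ be the span of its values. By (F1), its kernel $V_1$ has codimension at most $\dim{\cal N}_1\leq c-2$ in $V$.

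Choose a vector $e$ with $\theta(e)=1$, and define on $V$
\[
\sigma=(h'-h)(e,\cdot),\qquad\tau=(k'-k)(e,\cdot),\qquad\eta=\alpha'(e,\cdot).
\]
With $I,J,K$ indices on $V$, the $IJKe$ component of (\ref{gauss2}) is
\begin{equation}\label{mixed}
\sigma_Ik_{JK}+\tau_Ih_{JK}+\langle\eta_I,\alpha'_{JK}\rangle-(I\leftrightarrow J)=0 .
\end{equation}
Contracting $K$ with $u\in V_1$ gives the equation of two-forms
\[
\sigma\wedge k(u,\cdot)+\tau\wedge h(u,\cdot)=0 .
\]
If $\sigma,\tau$ were independent, $h(u,\cdot)$ would lie in their span for all $u\in V_1$. This is impossible, since $h$ is non-degenerate and $\dim V_1>2$. Suppose instead that $(\sigma,\tau)=(a_1\omega,a_2\omega)\neq0$ for a one-form $\omega$. Then $(a_1k+a_2h)(u,\cdot)$ is proportional to $\omega$ for all $u\in V_1$. So $a_1k+a_2h$ has rank at most $c-1<\nu$, which is again impossible. Therefore $\sigma=\tau=0$.

Contracting $I$ in (\ref{mixed}) with $V_1$ now shows that $\eta(V_1)$ is orthogonal to ${\cal N}_1$. The subspace $V_2=V_1\cap\ker\eta$ thus has codimension at most
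\[
\dim{\cal N}_1+(\dim{\cal N}'-\dim{\cal N}_1)=c-2 .
\]
Put $b_1=(h'-h)(e,e)$ and $b_2=(k'-k)(e,e)$. The $eIJe$ component of (\ref{gauss2}) is
\begin{equation}\label{last}
\big[b_1k+b_2h+w(w+1)g_y\big]_{IJ}=\langle\eta_I,\eta_J\rangle-\langle\alpha'(e,e),\alpha'_{IJ}\rangle .
\end{equation}
The right side vanishes on $V_2\times V$, so the left side has rank at most $c-2\leq2$. By (\ref{kV}) it has the form $a_1S+a_2h+w(w+1)g_y$. Its $V_x$ block is $a_2g_x$, and $m\geq3$, so $a_2=0$. Since $n-1>2$, we must have $a_1\neq0$. Hence $r\leq c-2$.

(c) For $c=2$ the right side of (\ref{last}) vanishes. As $h$ and $k$ are independent on $V$, this fixes $b_1$ and $b_2$. Together with $\sigma=\tau=0$, they determine $h'$ and $k'$.
\end{proof}

\subsection{The level sets of the harmonic function}

It remains to bound $r$. The argument must cover highly symmetric configurations, whose low multipole moments vanish, so we do not use an asymptotic expansion for it.

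\begin{lemma}\label{l2}
For the function (\ref{H}) there is an open dense set of points $y$ at which $\rmd H\neq0$, $S$ is non-degenerate on $V_y$, and $r\geq\min(d,3)$.
\end{lemma}

\begin{proof}
The first two conditions say that the determinant of $\partial\partial H$ bordered by $\partial H$ is non-zero. This determinant is analytic, and it is non-zero at large $|y|$, where the monopole dominates. So they hold on an open dense set. On a smaller open dense set, the eigenvalues of $S$ have locally constant multiplicities, and the vectors $z_i=y-y_i$ span a space $L$ of dimension $\min(d+1,n)$.

Differentiation gives
\[
\partial\partial H=\lambda_0\,\delta+P,\qquad P=\kappa(\kappa+2)\sum_i\rho_i^\kappa|z_i|^{-\kappa-4}z_i\otimes z_i ,
\]
for a scalar $\lambda_0$. The form $P$ is non-negative, with kernel $L^\perp$. Since $\partial H\in L$, we have $L^\perp\subset V_y$. Hence $S-\lambda_0\delta$ has rank $\min(d,n-1)$ on $V_y$.

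We claim that all other eigenvalues of $S$ are simple. Then $S-\lambda\delta$ has rank at least $n-2\geq3$ for $\lambda\neq\lambda_0$, and the lemma follows.

The eigenvalues of $S$ are proportional to the principal curvatures of the level set. If a non-zero principal curvature has constant multiplicity at least two, its eigenspaces are tangent to pieces of round spheres contained in the hypersurface \cite{CR}. A multiple eigenvalue $\lambda\neq\lambda_0$ would therefore give a circular arc through $y$, tangent to a $\lambda$-eigenvector, on which $H$ is constant. By analyticity $H$ stays constant along the whole circle, which therefore meets no centre.

Parametrize the circle by $\zeta\in{\mathbb C}$, $|\zeta|=1$. On it each $|z_i|^2$ is either constant or of the form
\[
C_i\,(1-\zeta_i/\zeta)(1-\bar\zeta_i\zeta),\qquad C_i>0,\quad0<|\zeta_i|<1 .
\]
Suppose that the second case occurs, and let $\zeta_1$ have the largest modulus. Then $H$ continues holomorphically, and as a constant, to the annulus $|\zeta_1|<|\zeta|<1/|\zeta_1|$. Let $\zeta$ tend radially to $\zeta_1$. The terms of $H$ with $\zeta_i=\zeta_1$ tend to $+\infty$, because all the charges are positive, and the other terms stay bounded. This is a contradiction.

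So every $|z_i|$ is constant on the circle. Its tangent then lies in $L^\perp$ and has eigenvalue $\lambda_0$, contrary to assumption.
\end{proof}

We can now prove the lower bounds of theorem~\ref{t2}. Every non-empty open set contains a point as in lemma~\ref{l2}. Suppose that $c\leq1+\min(d,2)$. If $d=0$, then $c\leq1$ and $\nu\geq3$, which contradicts lemma~\ref{l1}(a). If $d\geq1$, then $c\leq3$ and $\nu\geq4$. The space ${\cal N}'$ has dimension at most one, so lemma~\ref{l1}(b) gives $r\leq c-2<\min(d,2)$. This contradicts lemma~\ref{l2}.

Next let $d\geq3$ and $c=4$. Then $r\geq3$, so $\nu\geq5$ for $D3$ and $M2$. By lemma~\ref{l1}(b) the plane ${\cal N}'$ is indefinite. The normal space thus has signature $(2,2)$, and the ambient space is $\IE^{D+1,3}$.

\subsection{Collinear centres}

The bound on $c$ is attained by (\ref{single}) for $d=0$ and by theorem~\ref{t1} for $d\geq2$. For $d=1$, put the centres on the $z$-axis and write $y=(z,y_\perp)$. In (\ref{simple}) we have $Y=(u,Y_\perp)$, with $u=Bz$. Off the axis $\partial H/\partial|y_\perp|<0$, so $(u,A)$ are analytic coordinates on the $(z,|y_\perp|)$ half-plane, and $Q=Q(u,A)$.

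We look for functions ${\bf Z}(u,A)\in\IR^2$ and $F(u,A)$ with
\begin{equation}\label{twod}
\rmd u^2+Q\,\rmd A^2=\rmd{\bf Z}\cdot\rmd{\bf Z}-\rmd A\,\rmd F .
\end{equation}
Following Janet's method \cite{Janet}, consider the system
\[
{\bf Z}_u\cdot{\bf Z}_{AA}=-\tfrac12Q_u,\qquad
{\bf Z}_{uu}\cdot{\bf Z}_{AA}=|{\bf Z}_{uA}|^2-\tfrac12Q_{uu},
\]
with data ${\bf Z}=(\cos u,\sin u)$ and ${\bf Z}_A=0$ on a line of constant $A$. The vectors ${\bf Z}_u$ and ${\bf Z}_{uu}$ are independent there, so the Cauchy--Kovalevskaya theorem gives a local analytic solution.

Differentiating the first equation in $u$ and subtracting the second gives $\partial_A^2|{\bf Z}_u|^2=0$. The initial data then imply $|{\bf Z}_u|=1$. The first equation is also the integrability condition for
\[
F_u=2{\bf Z}_u\cdot{\bf Z}_A,\qquad F_A=|{\bf Z}_A|^2-Q .
\]
This solves (\ref{twod}). By (\ref{split}), the functions
\[
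X^-=A,\qquad X^\mu=Ax^\mu,\qquad X^+=Ax^\mu x_\mu+F-U,\qquad{\bf Z},\qquad Y_\perp
\]
embed a neighbourhood of any point off the axis in $\IE^{D+1,2}$. This completes the proof of theorem~\ref{t2}.

\section{Unwrapping time}\label{s:time}

\subsection{The covering spacetime}

The Killing field $\partial/\partial t$, with $t=x^0$, extends to $\widehat M$ as a nowhere vanishing causal field and gives a time orientation. On $M_\pm$ we have $t=X^0/X^-$. The future horizons of $M_+$ are therefore the sheets with $X^0>0$, and these are the past horizons of $M_-$. The sheets with $X^0<0$ lead from $M_-$ back to $M_+$.

The cover $\widetilde M$ consists of regions $M_l$, $l\in{\mathbb Z}$, which are copies of $M_+$ for even $l$ and of $M_-$ for odd $l$. The future horizons of $M_l$ are glued to the past horizons of $M_{l+1}$. Along a future-directed timelike curve, $t$ increases inside each region and $l$ increases at each horizon. So $\widetilde M$ has no closed timelike curves.

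On every horizon $|X^0|\geq t_0=w\min_i\rho_i$. Choose a smooth odd function $s$ which equals $\frac12$ on $[t_0/2,\infty)$. On $M_l$, replace the coordinate $X^0$ by one timelike and one spacelike coordinate,
\begin{equation}\label{unwrap}
T=\int_0^{X^0}\sqrt{1+s'(q)^2}\,\rmd q,\qquad Z=l+(-1)^l\,s(X^0).
\end{equation}
Then $-\rmd T^2+\rmd Z^2=-(\rmd X^0)^2$. Near the horizons between $M_l$ and $M_{l+1}$, both expressions for $Z$ equal $l+\frac12$. We thus obtain a smooth isometric immersion of $\widetilde M$.

The function $T$ is a diffeomorphism of the $X^0$ axis, so the image of a point determines its projection to $\widehat M$. Different lifts of that projection have values of $Z$ which differ by non-zero even integers. The map is therefore injective. It is proper because the embedding of $\widehat M$ is proper and a bound on $Z$ bounds $l$. Applied to (\ref{single}) it gives an embedding in $\IE^{D+1,2}$, and applied to section~\ref{s:hor} one in $\IE^{D+2,3}$.

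\subsection{Rigidity of a single brane}

Let $N=1$. Let $f_0$ be the immersion (\ref{single}) of $\widetilde M$, and $f$ any isometric immersion with $c=2$. Off the horizons the level sets of $H$ are round spheres, so $r=0$ and $\nu\geq3$. This includes the $M2$ interior. By lemma~\ref{l1}, both immersions have
\[
\alpha=h'\xi_1+k'\xi_2
\]
with the same tensors $h',k'$. The null frame $\xi_1,\xi_2$ is unique and smooth, since $h$ and $k$ are independent on $V$.

The normal connection has the form $\nabla^\perp\xi_1=\omega\,\xi_1$, $\nabla^\perp\xi_2=-\omega\,\xi_2$. The Codazzi equation says that $h'_{JK;I}+\omega_Ih'_{JK}$ is symmetric in $I$ and $J$, where the indices now run over all directions. The difference $\Delta$ of two solutions $\omega$ therefore obeys $\Delta_Ih'_{JK}=\Delta_Jh'_{IK}$. As $h'$ has rank at least two, $\Delta=0$.

The two immersions thus have the same metric, second fundamental form and normal connection. By the fundamental theorem for submanifolds, $f=\Lambda_l\circ f_0$ on each $M_l$, for some ambient isometry $\Lambda_l$. At a horizon, (\ref{single}) agrees to second order with $AdS_{m+1}\times S^{n-1}$, so the first and second derivatives of $f_0$ span the ambient space there. Continuity of $f$ and of these derivatives gives $\Lambda_l=\Lambda_{l+1}$. Hence $f=\Lambda\circ f_0$ everywhere, and $f$ identifies $M_l$ with $M_{l+2}$. This completes the proof of theorem~\ref{t3}.

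\section{Discussion}

We have extended the flat description of BPS branes from one centre to any number, and found its exact cost in dimensions. The two extra dimensions of \cite{ADG} suffice only for a single centre. A second centre requires a third dimension, and a centre off their common line requires a fourth. No further centre requires more, and for $D3$ and $M5$ the same four dimensions accommodate all the throats. The obstruction is the last term of (\ref{R}). It can be absorbed into $h\wedge k$ only when the level sets of $H$ are umbilic.

For a single brane, the periodicity in time found in \cite{ADG} is shared by every immersion of that dimension. The smallest flat space that contains the unwrapped spacetime has dimension exactly $D+3$.

Some questions remain open. We have not shown that three times are necessary in codimension four for coplanar centres, or for $M5$, where $\nu=4$ and lemma~\ref{l1} does not apply. The embedding of collinear centres in codimension three is only local. The constructions of section~\ref{s:hor} and of (\ref{unwrap}) use cut-offs, so they are smooth but not analytic. We also do not know whether five extra dimensions are needed for the unwrapped multi-centre spacetimes. Finally, we have treated only the metric. The constraints (\ref{constraints}) should be the starting point for extending the worldvolume actions of \cite{ADG} to several centres.

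\end{document}
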